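\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\allowdisplaybreaks

\title[From parabolic to kinetic equations]{H\"older estimates always pass from parabolic to kinetic equations, Harnack inequalities only for local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
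We determine the symmetric velocity diffusions for which the De Giorgi--Nash--Moser theory of kinetic equations holds. Let $L$ be the operator of an arbitrary regular Dirichlet form without killing on a doubling velocity space. We prove that the kinetic equation driven by $L$ satisfies scale-invariant H\"older estimates if and only if the spatially homogeneous equation does. In that case these estimates, and a weak Harnack inequality, hold with bounded measurable coefficients depending on all variables. The kinetic Harnack inequality holds if and only if the homogeneous one holds and $L$ has no jumps.
\end{abstract}

\maketitle

\section{Introduction}

This article characterizes the symmetric Markov operators $L$, acting on the velocity $v$, for which solutions to the kinetic equation
\begin{align}\label{eq:kinetic}
\partial_t f + b(v)\cdot\nabla_x f + Lf = 0
\end{align}
satisfy H\"older estimates or the Harnack inequality. Solutions that do not depend on $x$ solve the parabolic equation $\partial_t f+Lf=0$, so each kinetic estimate contains a parabolic one. Kassmann and Weidner \cite{KW24} discovered that the converse is false for the Harnack inequality when $L=(-\Delta_v)^s$. We show that the converse is \textit{always true} for the H\"older estimate, and that for the Harnack inequality it is true \textit{exactly when $L$ is local}.

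Velocities range over a metric space $(M,d)$ with compact closed balls and a Radon measure $m$ of full support. Fix $R_0\in(0,\infty]$. A property holds for \textit{small balls} if it holds for all radii below some fixed multiple of $R_0$. We are given a time scale $\phi(B)>0$, nondecreasing in the radius of the ball $B$, and a continuous map $b:M\to\R^n$. We write
\begin{align*}
z=(t,x)\in\R^N,\quad N=n+1,\quad \beta=(1,b),\quad Y=\beta(v)\cdot\nabla_z,\quad |\xi|_B=\sup_B|\xi\cdot\beta|.
\end{align*}
Throughout, we assume that there are $C,a,\gamma>0$ such that for all small balls $B=B_r(v)$, $B'=B_\rho(v')$ with $v'\in B$, $\rho\le r$, and all $\xi\in\R^N\setminus\{0\}$,
\begin{gather}
m(2B)\le Cm(B),\qquad C^{-1}(\rho/r)^\gamma\le \phi(B')/\phi(B)\le C(\rho/r)^a, \label{eq:scale}\\
0<|\xi|_{2B}\le C|\xi|_B,\qquad \osc_{B'}\,\xi\cdot\beta\le C(\rho/r)^a|\xi|_B. \label{eq:nondeg}
\end{gather}
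The nondegeneracy condition \eqref{eq:nondeg} holds for $b(v)=v$ on $\R^n$, on a sphere and on the Sierpi\'nski carpet. It also holds for every polynomial map on Euclidean space whose image lies in no affine hyperplane.

The operator $L\ge0$ is given by \textit{any} regular symmetric Dirichlet form $(\cE,\cF)$ on $L^2(M,m)$ without killing part. Thus
\begin{align*}
\cE(u):=\cE(u,u)=\int_M \d\Gamma(u)+\iint_{M\times M}(u-u')^2\d J,\qquad u=u(v),\quad u'=u(v'),
\end{align*}
where $\Gamma$ is the energy measure of the strongly local part and $J$ is the symmetric jump measure. Rough coefficients are described by an \textit{admissible family} $(L_z)_{z\in\R^N}$. This is a measurable family of such forms $\cE^z$, with domain $\cF$, for which
\begin{align*}
\Lambda^{-1}\Gamma\le\Gamma_z\le\Lambda\Gamma,\qquad \Lambda^{-1}J\le J_z\le\Lambda J
\end{align*}
for some $\Lambda\ge1$. Weak solutions are defined in Section \ref{sec:prelim}.

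To a ball $B$ we attach the convex body $K(B)=\{z:\xi\cdot z<|\xi|_B \text{ for all }\xi\neq0\}$, the direction $e_B=\fint_B\beta\d m$, and the sets
\begin{align*}
W(B)=\phi(B)K(B),\qquad Q(B)=W(B)\times B,\qquad Q^\pm(B)=\big(\pm\phi(B)e_B+\delta W(B)\big)\times B.
\end{align*}
For $b(v)=v$ on $\R^n$ with Lebesgue measure these are the usual kinetic cylinders. For instance,
\[
W(B_r(v_0))=\{|t|<\phi,\ |x-tv_0|<r\phi\},\qquad \phi=\phi(B_r(v_0)).
\]
For $n=0$ they are the usual parabolic cylinders. Suprema, infima and oscillations of solutions are essential ones.

We say that $Y+L_z$ satisfies the \textit{H\"older estimate} if there are $C,\alpha>0$ such that, for all small balls $B=B_r(v_0)$ and all solutions $f$ in $Q(B)$,
\begin{align}\label{eq:HE}
\osc_{Q(B_\rho(v_0))}f\le C(\rho/r)^\alpha\|f\|_{L^\infty(W(B)\times M)}\qquad\text{for } 0<\rho\le r.
\end{align}
It satisfies the \textit{Harnack inequality} if there are $C,A>1$ and $\delta\in(0,\frac12)$ such that, for all small balls $B$, we have $Q^\pm(B)\subset Q(AB)$ and every solution $f$ in $Q(AB)$ that is nonnegative on $W(AB)\times M$ satisfies
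\begin{align}\label{eq:H}
\sup_{Q^-(B)}f\le C\inf_{Q^+(B)}f.
\end{align}
The \textit{weak Harnack inequality} is the same statement for supersolutions, with the mean $\fint_{Q^-(B)}f$ on the left. The case $n=0$ defines these notions for $\partial_t+L$.

\begin{theorem}\label{thm:holder}
Let $n\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\partial_t+L$ satisfies the H\"older estimate.
\item[(ii)] $Y+L$ satisfies the H\"older estimate.
\item[(iii)] $Y+L_z$ satisfies the H\"older estimate for every admissible family.
\end{itemize}
In this case $Y+L_z$ also satisfies the weak Harnack inequality. All constants depend on the family only through $\Lambda$.
\end{theorem}

\begin{theorem}\label{thm:harnack}
Let $n\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] $J=0$, and $\partial_t+L$ satisfies the Harnack inequality.
\item[(ii)] $Y+L$ satisfies the Harnack inequality.
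\item[(iii)] $Y+L_z$ satisfies the Harnack inequality for every admissible family.
\end{itemize}
If $J\neq0$, then the Harnack inequality fails for every admissible family.
\end{theorem}

No order, density, translation invariance or tail bound is assumed for $J$, and smooth functions need not have finite energy. Below we compare these theorems with the kinetic literature, then with the parabolic one, and then describe the proof.

\subsection{Background on kinetic equations with rough diffusion}

For uniformly elliptic operators in divergence form, the Harnack inequality for \eqref{eq:kinetic} is due to Golse, Imbert, Mouhot and Vasseur \cite{GIMV19}. Other proofs are given in \cite{GM22,GI23}. More general transport is treated in \cite{Zhu21,DH22}, and Nystr\"om \cite{Nys26} recently allowed $A_2$ weights in velocity.

For integral operators of order $2s$, Imbert and Silvestre \cite{IS20} proved H\"older estimates and a weak Harnack inequality with a small exponent, see also \cite{Loh22}. This is a main step in the conditional regularity theory of the Boltzmann equation. After the counterexample of \cite{KW24}, Harnack inequalities were obtained with tail terms \cite{APP24} and for solutions that are global in velocity \cite{Loh24}. Upper bounds for fundamental solutions are proved in \cite{AN26}.

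These works give sufficient conditions for particular classes of operators. They transfer regularity from $v$ to $x$ by velocity averaging, by a model fundamental solution, or along trajectories. These tools rely on the Euclidean structure of the diffusion, which is absent here.

Our results do not contain all of the above. We assume symmetry, so the nonsymmetric kernels of \cite{IS20}, including the Boltzmann kernel, are not covered. Also, our counterexample depends on time, whereas the one in \cite{KW24} is stationary.

\subsection{Background on Harnack inequalities for Dirichlet forms}

The parabolic problem is much better understood. On manifolds, Grigor'yan \cite{Gri91} and Saloff-Coste \cite{Sal92} showed that the Harnack inequality is equivalent to volume doubling together with the Poincar\'e inequality. For general diffusions one adds a cutoff Sobolev inequality \cite{BBK06,GHL15}. Jump processes are treated by Chen, Kumagai and Wang \cite{CKW20}. Weak Harnack and H\"older estimates under a pointwise tail bound are studied in \cite{Liu24}.

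Theorems \ref{thm:holder} and \ref{thm:harnack} carry this theory over to kinetic equations. For example, the kinetic Harnack inequality holds when the velocity is a Brownian motion on the Sierpi\'nski carpet, by \cite{BB99}. Likewise, every jump process with the parabolic H\"older estimate, such as those in \cite{CKW20}, gives a kinetic equation with rough coefficients that has H\"older estimates and no Harnack inequality.

\subsection{Strategy of proof}

We pass through three conditions on $\cE$. Let $\cF'=\cF+\R$, let $\cF(U)$ be the space of functions in $\cF$ that vanish quasi-everywhere outside the open set $U$, and put
\[
\cE_U(u)=\int_U\d\Gamma(u)+\iint_{U\times U}(u-u')^2\d J .
\]
The conditions concern small balls and involve constants $C,a,\gamma>0$ and $A_0\ge2$.
\begin{itemize}
\item[(PI)] $\int_B|u-\fint_Bu|^2\d m\le C\phi(B)\,\cE_{A_0B}(u)$ for all $u\in\cF'$.
\item[(CS)] For concentric balls $B_s\subset B_{s+g}\subset V=B_{s+2g}$ with $0<g\le s$, there is $\eta\in\cF(B_{s+g})$ with $\1_{B_s}\le\eta\le1$ such that, for all bounded $u\in\cF'$,
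\[
\int u^2\d\Gamma(\eta)+\iint_{V\times V}u^2(\eta-\eta')^2\d J\le C\cE_V(u)+\frac{C(s/g)^\gamma}{\phi(B_s)}\int_Vu^2\d m .
\]
\item[(T)] $J(B_\rho\times B_r^c)\le C(\rho/r)^a\,m(B_\rho)/\phi(B_\rho)$ for concentric balls with $\rho\le r/A_0$.
\end{itemize}

\begin{proposition}\label{prop:necessary}
If $\partial_t+L$ satisfies the H\"older estimate, then {\rm(PI)}, {\rm(CS)} and {\rm(T)} hold.
\end{proposition}

\begin{proposition}\label{prop:sufficient}
Assume {\rm(PI)}, {\rm(CS)} and {\rm(T)}. Then, for every admissible family, $Y+L_z$ satisfies the H\"older estimate and the weak Harnack inequality. If $J=0$, it satisfies the Harnack inequality. The constants depend only on $n$, $\Lambda$ and the constants in the assumptions.
\end{proposition}

\begin{proposition}\label{prop:failure}
If $n\ge1$ and $J\ne0$, then $Y+L_z$ violates the Harnack inequality for every admissible family.
\end{proposition}

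\begin{proof}[Proof of Theorems \ref{thm:holder} and \ref{thm:harnack}]
In Theorem \ref{thm:holder}, (iii) implies (ii), and (ii) implies (i) by considering solutions independent of $x$. Propositions \ref{prop:necessary} and \ref{prop:sufficient} give the rest.

In Theorem \ref{thm:harnack}, (iii) implies (ii), and (ii) implies (i) in the same way, using Proposition \ref{prop:failure}. Assume (i). Let $f$ be a bounded solution of the parabolic equation, with infimum $f_*$ and supremum $f^*$ in a cylinder. Since $J=0$, the functions $(f-f_*)_+$ and $(f^*-f)_+$ are solutions in that cylinder. The Harnack inequality then reduces the oscillation by a fixed factor in a smaller cylinder, and iteration gives \eqref{eq:HE} for $\partial_t+L$. Now Propositions \ref{prop:necessary} and \ref{prop:sufficient} yield (iii). The last assertion is Proposition \ref{prop:failure}.
\end{proof}

In particular, the three conditions are necessary and sufficient for the kinetic H\"older estimate. Consider pure jump forms on $\R^n$ whose domain contains the compactly supported Lipschitz functions, with $J=J(v,\mathrm{d}v')\d v$ and
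\[
\int\min\{1,r^{-2}|v-v'|^2\}\,J(v,\mathrm{d}v')\le C/\phi(B_r(v)).
\]
For these, (T) is immediate and (CS) holds with Lipschitz cutoffs. So the Poincar\'e inequality alone decides. It holds, for example, for every nondegenerate symmetric stable measure, including the one supported on the coordinate axes \cite{DK20}.

The heart of the paper is Proposition \ref{prop:sufficient}. We test the equation with $2N$ nonnegative functions of $v$. Up to errors controlled by (PI), this shows that the velocity average of a subsolution decreases along an open cone of directions in $z$. The errors carry one derivative, which is recovered by averaging over the cone (Lemma \ref{lem:transfer}). On tiny balls, this one lemma drives De Giorgi's iteration. On the unit ball, it propagates positivity. The weak Harnack inequality then follows by duality, without a covering argument.

Testing with velocity moments is the idea behind the kinetic Poincar\'e inequality of \cite{AAMN24}, and Bogovski\u{\i}-type formulas appear in this context in \cite{DH22,DHHM22}. One-sided Poincar\'e inequalities and logarithmic transforms for kinetic subsolutions are used in \cite{GM22,GI23}. The proof of Proposition \ref{prop:necessary} adapts arguments from \cite{AB15,GHL15,CKW20}. Proposition \ref{prop:failure} uses the idea of \cite{KW24} to concentrate the exterior data in position.

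\subsection{Outline}
Section \ref{sec:prelim} contains the notion of solution, a chain rule and the Dirichlet problem. Propositions \ref{prop:necessary}, \ref{prop:sufficient} and \ref{prop:failure} are proved in Sections \ref{sec:nec}, \ref{sec:suff} and \ref{sec:fail}.

\section{Preliminaries}\label{sec:prelim}

We use the basic theory of Dirichlet forms from \cite{FOT11}. Functions in $\cF'$ are taken quasi-continuous, and $J$ charges no exceptional set in either variable. We write $P^U_t$ and $G^U_\lambda$ for the semigroup and resolvent of $(\cE,\cF(U))$. For bounded $u\in\cF'$ and $h\in\cF$, the product rule gives
\begin{align}\label{eq:product}
\cE(uh)-\cE(h,u^2h)=\int h^2\d\Gamma(u)+\iint hh'(u-u')^2\d J.
\end{align}
The constants $C,c,\gamma>0$ may change from line to line. We take one exponent $a$ for all assumptions. We omit $\mathrm{d}m$ and $\mathrm{d}z$ when no confusion can arise.

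Let $W\subset\R^N$ and $U\subset M$ be open, with $U$ bounded. The space $L^2(W;\cF')$ consists of the sums of an element of $L^2(W;\cF)$ and an element of $L^2(W)$. For $u$ in this space and $S\in L^2(W;\cF(U)^*)$, we write $Yu+L_zu\le S$ in $W\times U$ if
\begin{align}\label{eq:weak}
-\iint u\psi\,Y\zeta+\int\zeta\,\cE^z(u,\psi)\le\int\zeta\,\langle S,\psi\rangle
\end{align}
for all $0\le\zeta\in C_c^\infty(W)$ and $0\le\psi\in\cF(U)$. For $S=0$ we call $u$ a subsolution. Supersolutions and solutions are defined accordingly.

\begin{lemma}\label{lem:chain}
Let $Yu+L_zu\le S$ in $W\times U$. Let $G\in C^1(\R)$, with $G'\ge0$ Lipschitz, and let $\psi\ge0$ be bounded. Assume one of the following:
\begin{itemize}
\item[(a)] $\psi\in\cF(U)$ and $G'$ is bounded;
\item[(b)] $\psi=\eta^2$, and multiplication by $\eta$ is bounded from $\cF'$ to $\cF(U)$;
\item[(c)] $\psi=1$, $G'=0$ on $(-\infty,0]$, and $u_+(z)\in\cF(U)$ for almost every $z$.
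\end{itemize}
Then, for $0\le\zeta\in C_c^\infty(W)$,
\begin{align*}
-\iint G(u)\psi\,Y\zeta+\int\zeta\,\cE^z(u,\psi G'(u))\le\int\zeta\,\langle S,\psi G'(u)\rangle.
\end{align*}
\end{lemma}

\begin{proof}
Mollification in $z$ commutes with $Y$. So $Yu_\eps+(L_zu-S)_\eps\le0$ in $\cF(U)^*$ at each $z\in\supp\zeta$, and $Yu_\eps(z)\in L^2(U)$. Test with $\zeta\psi G'(u_\eps)$, which is bounded in $L^2(W;\cF(U))$ in all three cases. In case (c) this uses $0\le(u_\eps)_+\le(u_+)_\eps$. The test functions converge in $L^2$, hence weakly in $L^2(W;\cF(U))$, while $(L_zu-S)_\eps$ converges strongly in the dual space. Since $G'(u_\eps)Yu_\eps=YG(u_\eps)$, the claim follows.
\end{proof}

For convex $G\in C^2$ and $\psi\ge0$ we have
\begin{align}\label{eq:convex}
\begin{split}
\mathrm{d}\Gamma_z(u,\psi G'(u))&=\mathrm{d}\Gamma_z(G(u),\psi)+\psi G''(u)\d\Gamma_z(u),\\
(u-u')\big(\psi G'(u)-\psi'G'(u')\big)&\ge\big(G(u)-G(u')\big)(\psi-\psi')\\
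&\quad+\min(\psi,\psi')\big(G'(u)-G'(u')\big)(u-u').
\end{split}
\end{align}
Hence, if $Yu+L_zu\le\sigma$ for a nonnegative measure $\sigma\in\cF(U)^*$ and $G$ is convex with $0\le G'\le1$, then $G(u)$ satisfies the same inequality. By approximation this includes $G(u)=(u-l)_+$.

If $Yu+L_zu+u\le0$ in $W\times U$ and $u_+(z)\in\cF(U)$ almost everywhere, then case (c) gives
\begin{align}\label{eq:comparison}
2\iint\zeta u_+^2\le\iint u_+^2\,Y\zeta\qquad\text{for }0\le\zeta\in C_c^\infty(W).
\end{align}

\begin{lemma}\label{lem:dirichlet}
Let $\cH=L^2(\R^N;\cF(U))$ and $S\in\cH^*$. There is $w\in\cH$ with $Yw+L_zw+w=S$, and $\|w\|_\cH^2\le\Lambda\langle S,w\rangle$. If $S\ge0$, then $w\ge0$. If $S=0$ for $t<t_0$, then $w=0$ for $t<t_0$. If $p\in\cH$ solves $-Yp+L_zp+p=\tilde S$, then $\langle S,p\rangle=\langle\tilde S,w\rangle$.
\end{lemma}

\begin{proof}
Since $\beta$ is bounded on $U$ and $Y$ is skew-symmetric on $C_c^\infty(\R^N)\otimes\cF(U)$, existence follows from Lions' version of the Lax--Milgram lemma \cite[Chapter III]{Lio61}. Mollification in $z$ gives $\langle Yw,p\rangle=-\langle Yp,w\rangle$ whenever $w,p\in\cH$ and $Yw,Yp\in\cH^*$. This proves the energy bound and the duality formula. For the remaining claims, apply \eqref{eq:comparison} to $-w$ with cutoffs $\zeta$ tending to $1$, and to $\pm w$ with cutoffs tending to a nonincreasing function of $t$ that vanishes near $[t_0,\infty)$.
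\end{proof}

\section{Proof of Proposition \ref{prop:necessary}}\label{sec:nec}

All three conditions will follow from applying \eqref{eq:HE} to the killed semigroup.

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
\textit{Step 1: Survival.} Let $B=B_r(v)$. The function that equals $1$ for $t\le0$ and $P_t^B1$ for $t>0$ is a bounded solution in $Q(B)$. Therefore
\begin{align}\label{eq:survival}
1-P_t^B1\le C(\rho/r)^\alpha\quad\text{in }B_\rho(v),\qquad\text{for } t\le\phi(B_\rho(v)).
\end{align}
For $t=\tau\phi(B_\rho(v))$, use this with the radius $C(1+\tau)^{1/a}\rho$; the bound is trivial if that radius exceeds $r$. Integrating against $e^{-\tau}\d\tau$, and using that $\lambda G_\lambda^B1$ increases with $\lambda$, we get
\begin{align}\label{eq:resolvent}
1-\lambda G_\lambda^B1\le C(\rho/r)^\alpha\quad\text{in }B_\rho(v),\qquad\text{for }\lambda\ge1/\phi(B_\rho(v)).
\end{align}
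Fix $\theta\in(0,1)$ such that, for $\rho=\theta r$, the factor $C(\rho/r)^\alpha$ in \eqref{eq:HE}, \eqref{eq:survival} and \eqref{eq:resolvent} is at most $\frac14$.

\textit{Step 2: Proof of {\rm(CS)}.} Let $h=\lambda G_\lambda^{B_{s+g}}1$ with $\lambda=C(s/g)^\gamma/\phi(B_s)$. By \eqref{eq:resolvent} on balls of radius $g$ and domain monotonicity, $h\ge\frac12$ on $B_s$. Moreover $0\le h\le1$ and $\cE(h,u^2h)=\lambda\int(1-h)hu^2$. So \eqref{eq:product} gives
\[
\cE(uh)\le\cE_V(u)+\lambda\int_Vu^2 .
\]
Since $u(h-h')=(uh-u'h')-h'(u-u')$, and similarly for $\Gamma$, the inequality in (CS) holds for $h$. It then holds for $\eta=\min(2h,1)$.

\textit{Step 3: Proof of {\rm(T)}.} Let $B'=B_\rho(v)\subset B=B_r(v)$, $\lambda=1/\phi(\theta B')$ and $u=G_\lambda^B\1_{B'}$. Test the resolvent equation with $\psi=\min(1,ju)$. Since $\psi$ is a nondecreasing function of $u$, we have $\cE(u,\psi)\ge2\iint_{B\times B^c}u\psi\d J$. As $j\to\infty$, we obtain from \eqref{eq:resolvent}
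\begin{align*}
2\iint_{B\times B^c}u\d J\le m(B')-\lambda\int u=\int_{B'}(1-\lambda G_\lambda^B1)\le C(\rho/r)^\alpha m(B').
\end{align*}
On $\theta B'$ we have $\lambda u\ge\lambda G_\lambda^{B'}1\ge\frac12$ almost everywhere, hence quasi-everywhere. This proves (T) for the ball $\theta B'$.

\textit{Step 4: Proof of {\rm(PI)}.} Let $U$ be a small ball, $T=\phi(\theta U)$ and $B=\theta^2U$. For $|h|\le1$, the function $P^U_{T+t}h$ is a solution in $Q(\theta U)$. So $\osc_BP_T^Uh\le\frac14$. Let $p_1,p_2$ be bounded probability densities on $B$. By duality, $\|P_T^Up_1-P_T^Up_2\|_{L^1}\le\frac14$, and both functions have mass at least $\frac34$ by \eqref{eq:survival}. Their minimum thus has mass at least $\frac12$, and
\[
\langle P_{2T}^Up_1,p_2\rangle\ge\int_U\min(P_T^Up_1,P_T^Up_2)^2\ge\frac1{4m(U)} .
\]
Denote by $\pi^U_t$ the symmetric measure on $U\times U$ that represents $P_t^U$. We have shown that $\pi_{2T}^U\ge m\otimes m/(4m(U))$ on $B\times B$. By doubling and density, it remains to prove
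\begin{align}\label{eq:markov}
\iint(u-u')^2\d\pi_t^U\le2t\,\cE_{2U}(u)\qquad\text{for }u\in\cF\cap C_c(M).
\end{align}
The operator $P=P^U_{t/k}+(1-P^U_{t/k}1)\,\mathrm{Id}$ is symmetric and Markov on $L^2(U)$, and $P^k$ dominates $P_t^U$ on nonnegative functions. Since $1-y^k\le k(1-y)$ on $[-1,1]$, the left side of \eqref{eq:markov} is at most $k\iint(u-u')^2\d\pi^U_{t/k}$. Take $\chi\in\cF\cap C_c(2U)$ with $\1_U\le\chi\le1$. The last expression is at most
\begin{align*}
k\iint\chi\chi'(u-u')^2\d\pi^M_{t/k}=2k\big[\langle u\chi,(1-P^M_{t/k})u\chi\rangle-\langle\chi,(1-P^M_{t/k})u^2\chi\rangle\big].
\end{align*}
As $k\to\infty$, this tends to $2t[\cE(u\chi)-\cE(\chi,u^2\chi)]$. Now \eqref{eq:markov} follows from \eqref{eq:product}.
\end{proof}

\section{Proof of Proposition \ref{prop:sufficient}}\label{sec:suff}

In this section we assume (PI), (CS) and (T). By (CS) with $u=1$, (T) and a covering, every small ball $B'$ carries a function $\eta\in\cF(B')$ with
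\begin{align}\label{eq:cap}
\1_{\frac12B'}\le\eta\le1,\qquad\cE(\eta)\le Cm(B')/\phi(B').
\end{align}

\subsection{Transfer of regularity}

Let $B$ be any small ball and $e=e_B$. We write $D_s(y)$ for Euclidean balls in $\R^N$. By John's theorem we can choose linear coordinates in which
\begin{align}\label{eq:john}
D_1(0)\subset K(B)\subset D_{\sqrt N}(0).
\end{align}
Then $|\beta|\le C$ on $2B$ by \eqref{eq:nondeg}. For a large constant $C_0$, consider the convex set
\[
\cT(B)=\Big\{\psi\in\cF(2B):\ 0\le\psi\le \frac{C_0}{m(B)},\quad \cE(\psi)\le \frac{C_0}{m(B)\phi(B)}\Big\}.
\]

\begin{lemma}\label{lem:test}
There are $C_0$ and $\delta_1\in(0,\frac12)$ such that every $y\in\overline{D_{\delta_1}(e)}$ equals $\int\beta\psi\d m$ for some $\psi\in\cT(B)$.
\end{lemma}

\begin{proof}
The set $\Sigma$ of these integrals is convex and contains $0$. It suffices to show that $\sup_{y\in\Sigma}\xi\cdot y\ge\xi\cdot e+2\delta_1$ for every unit vector $\xi$. Note that $1\le|\xi|_B\le\sqrt N$. By \eqref{eq:nondeg}, $|\xi\cdot\beta|$ is bounded below at some point of $\frac12B$. Hence there is a ball $B'\subset B$ with $m(B')\ge c_2m(B)$ on which $\xi\cdot\beta$ has constant sign and modulus at least $c_1$. Put $p=c_1c_2/2$.

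If $\xi\cdot\beta\le p$ on $B$, then this sign is negative. So $\xi\cdot e\le p-c_1c_2=-p$, and $y=0$ will do.

Otherwise $\xi\cdot\beta\ge p/2$ on a ball in $2B$ whose radius is comparable to that of $B$. A suitable multiple $\psi$ of the function \eqref{eq:cap} for this ball satisfies $\int\xi\cdot\beta\,\psi\ge\sqrt N+1\ge\xi\cdot e+1$. It belongs to $\cT(B)$ if $C_0$ is large.
\end{proof}

Let $\delta_0=\delta_1/N$, and let $\theta$ be a smooth probability density supported in $D_{\delta_0}(e)$. We set
\[
\bar u(z)=\fint_{2B}u(z,\cdot)\d m,\qquad\Theta_hF(z)=\int F(z-hy)\theta(y)\d y .
\]

\begin{lemma}\label{lem:transfer}
Let $u\in L^2(W\times2B)$ and $S\in L^2(W)$. Suppose that $\dv_z\int u\beta\psi\d m\le S$ in $\mathcal D'(W)$ for all $\psi\in\cT(B)$. Then for $h>0$ and each sign there is $R\in L^2(\R^N)$ with
\begin{align*}
\pm(\bar u-\Theta_{\pm h}\bar u)\le\int_0^h\Theta_{\pm s}S\d s+R,\qquad\|R\|_{L^2}^2\le C\int_W\fint_{2B}|u-\bar u|^2 .
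\end{align*}
The first inequality holds for almost every $z$ with $z\mp[0,h]\supp\theta\subset W$. The constant depends on finitely many derivatives of $\theta$, but not on $h$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_{2N}$ be the points obtained from $e$ by adding $\pm\delta_1$ to one coordinate, and let $\psi_i$ be the functions given by Lemma \ref{lem:test}. If $y_i$ comes from adding $\pm\delta_1$ to the $k$-th coordinate, put $c_i(y)=\frac1{2N}\pm\frac{(y-e)_k}{2\delta_1}$. On $D_{\delta_0}(e)$ we have $c_i\ge0$, $\sum c_i=1$ and $\sum c_i(y)y_i=y$.

Set $R_i=\1_W\int(u-\bar u)\beta\psi_i\d m$. Then $|R_i|^2\le C\fint_{2B}|u-\bar u|^2$ and $\int u\beta\psi_i=y_i\bar u+R_i$ in $W$. Therefore
\begin{align*}
y\cdot\nabla\bar u\le S-\sum_ic_i(y)\dv R_i\quad\text{in }\mathcal D'(W),\qquad\text{for } y\in D_{\delta_0}(e).
\end{align*}
After mollifying, integrate this over the segment between $z$ and $z\mp hy$, and then against $\theta(y)\d y$. This gives the claim with
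\[
R(z)=-\sum_i\int_0^h\int(\theta c_i)(y)\,(\dv R_i)(z\mp sy)\d y\d s .
\]
The map $R_i\mapsto R$ is a Fourier multiplier of size at most $|\xi|\int_0^\infty|\widehat{\theta c_i}(\pm s\xi)|\d s$. This is bounded because $\theta c_i\in C_c^\infty$. By Plancherel's theorem we obtain the bound for $R$ and can remove the mollification.
\end{proof}

\subsection{Normalization and cutoff functions}

From now on we fix a small ball $B$ with center $v_0$. We rescale $d$, $m$, $\cE$, $\phi$ and $z$ so that $B$ has radius $1$ and $m(B)=\phi(B)=1$, and we use coordinates in which $K=K(B)=W(B)$ satisfies \eqref{eq:john}. The rescaled time $t$ is a linear function of $z$ with $Yt=1$ and $|t|<1$ on $K$.

By \eqref{eq:scale} we can fix $A_1\ge3A_0+4$ with $W(A_1B)\supset4K$. Put $U_*=A_1B$. Balls $B'=B_\rho(v)$ with $v\in U_*$ and $\rho\le1$ satisfy
\begin{align}\label{eq:poly}
m(B')\ge c\rho^\gamma,\qquad c\rho^\gamma\le\phi(B')\le C\rho^a,\qquad c\rho^\gamma K\subset K(B')\subset CK .
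\end{align}
For a measure $\nu$ that charges no exceptional set, let
\[
[\nu]=\sup_{B'}\ \rho^{-a}\,\phi(B')\,\nu(B')/m(B'),
\]
where the supremum runs over these balls. By (T) and a covering, the measure $\nu_g(\mathrm{d}v)=J(\mathrm{d}v,\{v':d(v,v')\ge g\})$ satisfies
\begin{align}\label{eq:long}
[\nu_g]\le Cg^{-\gamma}\qquad\text{for } 0<g\le1.
\end{align}
Below, $U$ is a ball with center $v_0$ and radius $s\ge1$, and $U^g$ is the concentric ball of radius $s+g$. Always $g,\eps\in(0,1]$.

\begin{lemma}\label{lem:trace}
Let $U^g\subset U_*$ and $[\nu]\le\kappa$ with $\kappa\ge1$. Then for $u\in\cF'$,
\[
\int_Uu^2\d\nu\le\eps\,\cE_{U^g}(u)+C\Big(\frac{\kappa}{\eps g}\Big)^\gamma\int_{U^g}u^2\d m .
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $u$ is continuous. Let $\rho\le cg$ and $\rho_j=2^{-j}\rho$. Let $u_j(v)$ be the mean of $u$ over $B_{\rho_j}(v)$. Cover $U$ by balls of radius $\rho_j$ whose fixed dilates have bounded overlap. By (PI) and the definition of $[\nu]$,
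\[
\int_U|u_{j+1}-u_j|^2\d\nu\le C\kappa\rho_j^a\,\cE_{U^g}(u),\qquad\int_Uu_0^2\d\nu\le C\kappa\rho^{-\gamma}\int_{U^g}u^2\d m .
\]
Since $u_j\to u$ pointwise, we can sum the $L^2(\nu)$ norms. Then choose $\rho=cg(\eps/\kappa)^{1/a}$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $U^{3g}\subset U_*$. There is $\eta\in\cF(U^g)$ with $\1_U\le\eta\le1$ such that for $u\in\cF'$,
\begin{align*}
I(u):=\int u^2\d\Gamma(\eta)+\iint_{U^{2g}\times M}u^2(\eta-\eta')^2\d J\le\eps\,\cE_{U^{3g}}(u)+C(\eps g)^{-\gamma}\int_{U^{3g}}u^2 .
\end{align*}
Moreover, $\cE(\eta)\le C(\eps g)^{-\gamma}$, and multiplication by $\eta$ is bounded from $\cF'$ to $\cF(U^g)$.
\end{lemma}

\begin{proof}
By truncation we may assume that $u$ is bounded. For $k=1,\dots,j$, let $\eta_k$ be the function from (CS) for the pair $U^{(k-1)g/j}\subset U^{kg/j}$. As in \cite{AB15} we combine these cutoffs, taking $\eta=\frac1j\sum\eta_k$.

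Each point lies in the support of at most two of the measures $\Gamma(\eta_k)$. If $d(v,v')<g/j$, then $\eta_k\neq\eta_k'$ for at most two $k$, and for these $k$ both points lie in $U^{(k+1)g/j}$. Hence (CS) gives
\[
I(u)\le\frac Cj\Big(\cE_{U^{2g}}(u)+(j/g)^\gamma\int_{U^{2g}}u^2\Big)+\int_{U^{2g}}u^2\d\nu_{g/j}.
\]
Choose $j$ of order $1/\eps$, and apply \eqref{eq:long} and Lemma \ref{lem:trace}. The last two claims follow from $\cE(\eta u)\le C(I(u)+\cE_{U^{2g}}(u))$.
\end{proof}

\subsection{A De Giorgi lemma}

Let $W^g$ denote the $g$-neighborhood of an open set $W\subset\R^N$, and put
\[
Z(u;W,U)=\int_W\Big(\cE_U(u)+\int_Uu^2\Big)\d z .
\]

\begin{lemma}\label{lem:degiorgi}
Let $W^g\subset4K$ and $U^g\subset U_*$. Let $u\ge0$ satisfy $Yu+L_zu\le\sigma$ in $W^g\times U^g$, where $\sigma$ is a nonnegative measure. Assume one of the following:
\begin{itemize}
\item[(A)] $u\le1$ on $W^g\times M$, and $[\sigma]\le1$;
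\item[(B)] $J=0$ and $\sigma=0$.
\end{itemize}
If $Z(u;W^g,U^g)\le cg^\gamma$, for suitable $c$ and $\gamma$, then $u\le\frac12$ in $W\times U$.
\end{lemma}

\begin{proof}
\textit{Step 1: Energy inequality.} Let $w=(u-l)_+$ with $l\ge0$. Take $\eta$ from Lemma \ref{lem:cutoff}, with $g/3$ in place of $g$. Take $\zeta\in C_c^\infty(W^g)$ with $\1_W\le\zeta\le1$ and $|\nabla\zeta|\le C/g$. We have
\[
(u-u')(\eta^2w-\eta'^2w')\ge(\eta w-\eta'w')^2-ww'(\eta-\eta')^2,
\]
and the corresponding identity for $\Gamma_z$. On pairs in $U^{2g/3}\times U^{2g/3}$ we use $2ww'\le w^2+w'^2$. The other pairs occur only in case (A), where $w\le1$. Therefore
\[
\cE^z(u,\eta^2w)\ge\Lambda^{-1}\cE_U(w)-\Lambda I(w)-2\Lambda\int_{U^{g/3}}w\d\nu_{g/3}.
\]
Lemma \ref{lem:chain}(b) now gives
\begin{align}\label{eq:energy}
\begin{split}
Z(w;W,U)&\le\eps Z(w;W^g,U^g)+C(\eps g)^{-\gamma}\|w\|^2_{L^2(W^g\times U^g)}\\
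&\quad+C\int_{W^g}\int_{U^{g/3}}w\d(\sigma+\nu_{g/3})\d z .
\end{split}
\end{align}
The last term vanishes in case (B).

Define $g_k=2^{-k}g$, $W_k=W^{g_k}$, $U_k=U^{g_k}$, $u_k=(u-\frac12+2^{-k-1})_+$ and
\[
Z_k=Z(u_k;W_k,U_k),\qquad y_k=\|u_k\|^2_{L^2(W_k\times U_k)} .
\]
The sequence $Z_k$ is nonincreasing, and $u_{k+2}\le2^{k+3}u_{k+1}^2$. Apply \eqref{eq:energy} to $u_{k+2}$ and the sets with indices $k+2$ and $k+1$. Estimating the last term by Lemma \ref{lem:trace}, we obtain
\begin{align}\label{eq:rec1}
Z_{k+2}\le2\eps Z_k+C(\eps g_k)^{-\gamma}y_{k+1}.
\end{align}

\textit{Step 2: Gain in $L^2$.} Let $\rho\le cg_k$. Cover $U_{k+1}$ by balls $B_j$ of radius $\rho$ such that the balls $2A_0B_j$ lie in $U_k$ and have bounded overlap. Let $\psi\in\cT(B_j)$. Since $Yu_k+L_zu_k\le\sigma$,
\begin{align*}
\dv_z\int u_k\beta\psi\le-\cE^z(u_k,\psi)+\int\psi\d\sigma\le C\rho^{-\gamma_1}\big(\cE_{U_k}(u_k)^{1/2}+1\big)\quad\text{in }W_k
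\end{align*}
for some $\gamma_1$. Here we used the Cauchy--Schwarz inequality inside $U_k$, and $u_k\le1$ together with \eqref{eq:long} for the jumps that leave $U_k$.

Apply Lemma \ref{lem:transfer} to the ball $B_j$, with $h=\rho^{\gamma_1+1+a}$ and a fixed bump function centered at $e_{B_j}$. By \eqref{eq:poly}, the segments that start in $W_{k+1}$ stay in $W_k$, and the kernel of $\Theta_h$ is bounded by $C\rho^{-\gamma}$. Thus $\Theta_h\bar u_k\le C\rho^{-\gamma}Z_k^{1/2}$. Using (PI) on $2B_j$, we find
\begin{align*}
u_k\le C\rho^{-\gamma}Z_k^{1/2}+C\rho+R_j\quad\text{in }W_{k+1}\times B_j,
\end{align*}
where $R_j$ collects $|u_k-\bar u_k|$, the error $R$ and the energy part of the source, and
\[
\|R_j\|^2_{L^2(W_{k+1}\times B_j)}\le C\rho^a\int_{W_k}\cE_{2A_0B_j}(u_k)\d z+C\rho^am(B_j)Z_k .
\]
If $C\rho^{-\gamma}Z_k^{1/2}+C\rho\le2^{-k-2}$, then $u_{k+1}\le|R_j|$ on this set. Summing over $j$ gives
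\begin{align}\label{eq:rec2}
y_{k+1}\le C\rho^aZ_k .
\end{align}

\textit{Step 3: Iteration.} We may assume $Z_k>0$. Fix $\gamma$ so that \eqref{eq:rec1} and Step 2 both hold, and take
\[
\rho=Z_k^{1/(4\gamma)},\qquad\eps=\rho^{a/(2\gamma)} .
\]
The conditions of Step 2 are met if $Z_k\le(cg_k)^{\gamma_2}$ with $\gamma_2$ large. Then \eqref{eq:rec1} and \eqref{eq:rec2} give $Z_{k+2}\le Cg_k^{-\gamma}Z_k^{1+\kappa}$ for some fixed $\kappa>0$. If $\gamma_2\ge\gamma/\kappa$ and $c$ is small, this implies $Z_{k+2}\le(cg_{k+2})^{\gamma_2}$. By induction $Z_k\to0$, which proves the lemma.
\end{proof}

\subsection{Propagation of positivity}

Let $\delta=\delta_0/(16\sqrt N)$ and $Q_j=(je+\delta K)\times2B$ for $j=-1,0,1$.

\begin{lemma}\label{lem:positivity}
For every $\mu>0$ there is $\eps>0$ with the following property. Let $f\ge0$ on $4K\times M$ satisfy $Yf+L_zf\ge-\sigma$ in $4K\times U_*$, where $\sigma\ge0$ and $[\sigma]\le\eps$. If $|\{f\ge1\}\cap Q_0|\ge\mu|Q_0|$, then $f\ge\eps$ in $Q_1$.
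\end{lemma}

\begin{proof}
For $\eps\le\frac14$ and $s\ge0$, let $G(s)=\log(1+\frac1{s+\eps})$. Then $G$ is convex and decreasing, and
\[
G''\ge(G')^2,\qquad|G'|\le1/\eps,\qquad s|G'(s)|\le1 .
\]
Put $\Phi=G(f)$ and $\ell=G(0)\ge1$, so that $0\le\Phi\le\ell$. Lemma \ref{lem:chain}(a), applied to $-f$, gives
\begin{align}\label{eq:log}
\dv_z\int\Phi\beta\psi+\cE^z(f,\psi G'(f))\le\eps^{-1}\int\psi\d\sigma\quad\text{in }\mathcal D'(4K)
\end{align}
for bounded $0\le\psi\in\cF(U_*)$.

\textit{Step 1: Energy of $\Phi$.} Let $V=3A_0B$. Take $\psi=\eta^2$, where $\eta=1$ on $V$ comes from Lemma \ref{lem:cutoff} and $\cE(\eta)\le C$. By the Cauchy--Schwarz inequality, $(G'(f)-G'(f'))(f-f')\ge(\Phi-\Phi')^2$. So \eqref{eq:convex} gives $\cE^z(f,\eta^2G'(f))\ge\cE^z(\Phi,\eta^2)+\mathcal D$, where
\[
\mathcal D=\int\eta^2\d\Gamma_z(\Phi)+\iint\min(\eta,\eta')^2(\Phi-\Phi')^2\d J_z .
\]
We have $|\eta^2-\eta'^2|=2\min(\eta,\eta')|\eta-\eta'|+|\eta-\eta'|^2$ and $|\Phi-\Phi'|\le\ell$. Hence $|\cE^z(\Phi,\eta^2)|\le\frac12\mathcal D+C\ell$. Testing \eqref{eq:log} with a cutoff in $z$ and using (PI), we obtain
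\begin{align}\label{eq:logenergy}
\int_{3K}\cE_V(\Phi)\d z+\int_{3K}\int_{3B}|\Phi-\bar\Phi|^2\le C\ell .
\end{align}

\textit{Step 2: Size of $\Phi$.} Now let $\psi\in\cT(B)$. On $V\times V$ we use \eqref{eq:convex}. For $v'\notin V$ we use $(f-f')G'(f)\ge-f|G'(f)|\ge-1$. Then \eqref{eq:log} gives
\[
\dv_z\int\Phi\beta\psi\le S:=C(1+\cE_V(\Phi)^{1/2}),\qquad\|S\|_{L^2(3K)}\le C\sqrt\ell .
\]
We apply Lemma \ref{lem:transfer} in $3K$ with $h=\frac12$ and two densities. The first is bounded below on $D_{\delta_0/2}(e)$, and the second is supported in $D_{\delta_0/8}(e)$. This yields
\begin{align*}
\Theta^{(1)}_{-1/2}\bar\Phi\le\bar\Phi+R_1\ \text{ on }\delta K,\qquad\bar\Phi\le\Theta^{(2)}_{1/2}\bar\Phi+R_2\ \text{ on }e+2\delta K,
\end{align*}
with $\|R_i\|_{L^2}\le C\sqrt\ell$.

On $\{f\ge1\}\cap Q_0$ we have $\bar\Phi\le1+|\Phi-\bar\Phi|$. Averaging the first inequality over this set, we find $z_-\in\delta K$ with $\Theta^{(1)}_{-1/2}\bar\Phi(z_-)\le C_\mu\sqrt\ell$. By the choice of $\delta$, the kernel of this average is bounded below on $D=D_{3\delta_0/16}(e/2)$. For $z\in e+2\delta K$, the kernel of $\Theta^{(2)}_{1/2}\bar\Phi(z)$ is bounded and supported in $D$. Since $\bar\Phi\ge0$, we conclude that $\bar\Phi\le C_\mu\sqrt\ell+R_2$ on $e+2\delta K$. Together with \eqref{eq:logenergy},
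\[
Z(\Phi/\ell;\,e+2\delta K,\,3B)\le C_\mu/\ell .
\]

\textit{Step 3: Conclusion.} By \eqref{eq:log} and \eqref{eq:convex}, the function $\Phi/\ell$ satisfies case (A) of Lemma \ref{lem:degiorgi}, with source $\sigma/(\eps\ell)$. If $\eps$ is small, then $\ell$ is large, and that lemma gives $\Phi\le\ell/2$ in $Q_1$. This implies $f\ge\sqrt\eps-\eps\ge\eps$.
\end{proof}

\subsection{The three estimates}

\begin{proof}[Proof of Proposition \ref{prop:sufficient}]
\textit{Step 1: The H\"older estimate.} Let $f$ be a solution in $Q(B_0)$ with $|f|\le1$ on $W(B_0)\times M$, and put $B_k=q^kB_0$. We construct nested intervals $[f_k^-,f_k^+]$ of length $2q^{\alpha k}$ that contain the values of $f$ on $Q(B_k)$, starting from $[-1,1]$. This gives \eqref{eq:HE}.

Suppose that this has been done up to $k$. Normalize with respect to $B=B_k/A_2$, where $A_2$ is so large that $5K\subset W(B_k)$ and $2A_0U_*\subset B_k$. Fix $q$ so small that $Q(B_{k+1})\subset\delta K\times B$. By \eqref{eq:scale}, both choices are independent of $k$.

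One of the functions $q^{-\alpha k}(f-f_k^-)$ and $q^{-\alpha k}(f_k^+-f)$ is at least $1$ on half of $Q_{-1}$. Call it $F$. For $z\in W(B_k)$ we have $F\ge0$ on $B_k$, and $F\ge-2(q^{-\alpha(k-j)}-1)$ on $B_j$ for $j<k$. The bound for $j=0$ holds on all of $M$. Therefore $YF_++L_zF_+\ge-\sigma$ in $5K\times U_*$, where
\[
\sigma(\mathrm{d}v)=4\Lambda\1_{U_*}(v)\sum_{j=0}^{k-1}(q^{-\alpha(k-j)}-1)\,J(\mathrm{d}v,B_{j+1}^c).
\]
By (T),
\[
[\sigma]\le C\sum_{i\ge1}(q^{-\alpha i}-1)q^{a(i-1)},
\]
which tends to $0$ as $\alpha\to0$. For small $\alpha$, Lemma \ref{lem:positivity} with $\mu=\frac12$, translated by $-e$, gives $F\ge\eps$ on $Q(B_{k+1})$. If also $q^\alpha\ge1-\eps/2$, we obtain the next interval.

\textit{Step 2: A lower bound for the adjoint problem.} We use Lemma \ref{lem:dirichlet} with $U=U_*$. Let $h\ge0$ be bounded and supported in $Q_1$, with $\iint h=1$. Let $p\ge0$ solve $-Yp+L_zp+p=h$. We claim that
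\begin{align}\label{eq:adjoint}
p\ge c\quad\text{in }Q_{-1},
\end{align}
with $c$ independent of $h$.

Let $E\subset Q_0$ satisfy $|E|\ge\frac12|Q_0|$, and let $w_E\ge0$ solve $Yw_E+L_zw_E+w_E=\1_E$. Testing with a product of cutoffs that equals $1$ on $Q_0$ gives $|E|\le C\|w_E\|_\cH$. Since $\|w_E\|_\cH^2\le\Lambda\iint_Ew_E$, we get $\iint_Ew_E\ge c$ and $\|w_E\|_{L^2}\le C$. Hence $w_E\ge c$ on a subset of $Q_0$ of measure at least $c$. The function $e^tw_E$ is a supersolution, so Lemma \ref{lem:positivity} gives $w_E\ge c$ in $Q_1$. By duality,
\[
\iint_Ep=\iint hw_E\ge c .
\]
As $E$ was arbitrary, $p\ge c$ on at least half of $Q_0$. Now $e^tp(-z,v)$ is a supersolution for the family $(L_{-z})$. A second application of Lemma \ref{lem:positivity} proves \eqref{eq:adjoint}.

\textit{Step 3: The weak Harnack inequality.} Let $f\ge0$ be a supersolution in $Q(AB)$, with $A\ge A_1$ to be chosen. Let $w\ge0$ solve $Yw+L_zw+w=f\1_{Q_{-1}}$ as in Lemma \ref{lem:dirichlet}. Then $w=0$ for $t<-2$. The function $u=w-f$ satisfies $Yu+L_zu+u\le0$ in $W(AB)\times U_*$, and $0\le u_+\le w$. So \eqref{eq:comparison} applies. Take $C_1=\sup_{U_*}|\beta|$ and
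\[
\zeta(z)=\chi_1(t)\,\chi_2\big(C_1t+\sqrt{1+|z|^2}\big).
\]
Here $\chi_1$ vanishes for $t\le-4$ and equals $1$ for $t\ge-3$. The function $\chi_2$ is nonincreasing and vanishes for large arguments, and it is chosen so that $\zeta=1$ on $e+\delta K$. The support of $\zeta$ is bounded, and we fix $A$ so that it lies in $W(AB)$.

For $t\ge-3$ we have $Y\zeta\le0$ on $U_*$, and for $t<-2$ we have $u_+=0$. Thus $w\le f$ in $Q_1$. With $h$ and $p$ from Step 2,
\[
\iint hf\ge\iint hw=\iint_{Q_{-1}}pf\ge c\iint_{Q_{-1}}f .
\]
Since $h$ was arbitrary,
\begin{align}\label{eq:WH}
\iint_{Q_{-1}}f\le C\inf_{Q_1}f .
\end{align}

\textit{Step 4: The Harnack inequality.} Let $J=0$, and let $f\ge0$ be a solution in $Q(AB)$. By homogeneity, case (B) of Lemma \ref{lem:degiorgi} gives
\[
\sup_{W\times U}f\le Cg^{-\gamma}Z(f;W^g,U^g)^{1/2}.
\]
By \eqref{eq:energy} with $l=0$, $\eps=\frac12$, and the iteration lemma \cite[Lemma 6.1]{Giu03}, we can replace $Z^{1/2}$ by the $L^2$ norm. Young's inequality then yields
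\[
\sup_{W\times U}f\le\tfrac12\sup_{W^g\times U^g}f+Cg^{-\gamma}\iint_{W^g\times U^g}f .
\]
The same iteration lemma removes the first term on the right. Take $W=-e+\frac\delta2K$, $U=B$ and $g=\frac\delta2$. Combined with \eqref{eq:WH}, this is \eqref{eq:H} with $\delta/2$ in place of $\delta$.
\end{proof}

\section{Proof of Proposition \ref{prop:failure}}\label{sec:fail}

Jumps turn exterior data into a source term that can be concentrated near one point $z_0$. We show that the Harnack inequality would keep the resulting solutions bounded, and that bounded solutions cannot carry the mass of such a source away. No assumption on $\cE$ is used, and constants may depend on everything except $\eps$.

\begin{proof}[Proof of Proposition \ref{prop:failure}]
Suppose that \eqref{eq:H} holds. Choose $(v_0,v_1)\in\supp J$ with $v_0\ne v_1$. Let $B=B_r(v_0)$ be so small that $v_1\notin\overline U$, where $U=AB$. Take nonnegative $\chi,\psi\in\cF\cap C_c(M)$ with
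\[
\supp\chi\cap\overline U=\emptyset,\qquad\chi(v_1)>0,\qquad\supp\psi\subset B,\qquad\psi(v_0)>0 .
\]
The functionals
\[
j_z(u)=-\cE^z(\chi,u)=2\iint u(v)\chi(v')\d J_z
\]
are nonnegative and uniformly bounded on $\cF(U)$. They are given by measures on $U$ of uniformly bounded mass, and $j_z(\psi)\ge c>0$.

Let $z_0=(t_0,x_0)\in-\phi(B)e_B+\delta W(B)$ be a Lebesgue point of the bounded map $z\mapsto\cE^z(\cdot,\psi)\in\cF(U)^*$. Let $F_\eps\le C\eps^{-N}$ be a smooth probability density supported in $D_\eps(z_0)$. Let $\tilde w\ge0$ be the solution from Lemma \ref{lem:dirichlet} with source $S=e^{-t}F_\eps j_z$, and put $w=e^t\tilde w$. Then
\[
Yw+L_zw=F_\eps j_z\quad\text{in }\R^N\times U .
\]
So $f=w+F_\eps\chi$ is a nonnegative solution in $Q(AB)$, and $f=w$ there.

We need three bounds:
\begin{align}\label{eq:three}
\|\tilde w\|_\cH\le C\eps^{-N/2},\qquad\iint\tilde w\le C,\qquad\iint_{|t-t_0|<2\eps}\tilde w^2\le C\eps^{1-N}.
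\end{align}
The first is the energy bound of Lemma \ref{lem:dirichlet}. For the second, use Lemma \ref{lem:chain}(c) with $G'(s)=\min(1,ks_+)$, and let first $\zeta\to1$ and then $k\to\infty$. For the third, use it with $G'(s)=s_+$, and let $\zeta$ tend to a nonincreasing function of $t$, with values in $[0,1]$, whose slope is at most $-1/(8\eps)$ for $|t-t_0|<2\eps$.

By the second bound, $\inf_{Q^+(B)}f\le C$. Hence \eqref{eq:H} gives $w\le C$ in $Q^-(B)$, uniformly in $\eps$.

Take $\zeta_\eps\in C_c^\infty(D_{2\eps}(z_0))$ with $\1_{D_\eps(z_0)}\le\zeta_\eps\le1$ and $|\nabla\zeta_\eps|\le C/\eps$. Testing the equation for $w$ with $\zeta_\eps\psi$ gives
\begin{align}\label{eq:contradiction}
c\le\int F_\eps\,j_z(\psi)\d z=-\iint w\psi\,Y\zeta_\eps+\int\zeta_\eps\,\cE^z(w,\psi)\d z .
\end{align}
The first term on the right is at most $C\eps^{N-1}=C\eps^n$, because $w$ is bounded in $Q^-(B)$.

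For the second term, put $u_\eps=\int\zeta_\eps w\d z$. By the Lebesgue point property and the first bound in \eqref{eq:three}, this term equals $\cE^{z_0}(u_\eps,\psi)+o(1)$. By \eqref{eq:three} again, $u_\eps$ is bounded in $\cF(U)$ and $\|u_\eps\|_{L^2}\le C\eps^{1/2}$. So $u_\eps\to0$ weakly in $\cF(U)$.

Since $n\ge1$, the right side of \eqref{eq:contradiction} tends to $0$ as $\eps\to0$. This is a contradiction.
\end{proof}

\end{document}
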